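\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\bar G_\infty}

\begin{document}

\title[The Critical Curve of Symbiotic Branching]{Intermittency of Order $1+2/d$ and the Critical Curve of the Symbiotic Branching Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For symbiotic branching on $\Z^d$, $d\ge3$, with correlation $\varrho>\cos(2\pi/(d+2))$, it is shown that the two types coexist if and only if the Lyapunov exponent of order $1+2/d$ vanishes. Coexistence holds at the critical branching rate, where exactly the moments of order less than $1+2/d$ stay bounded. The critical rate is continuous and strictly decreasing in $\varrho$, and it converges to the threshold of the parabolic Anderson model as $\varrho\uparrow1$. The last two properties were conjectured by D\"oring and Mytnik. The critical rate lies strictly above the second moment threshold, and it marks the onset of aging for bounded test-functions.
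\end{abstract}
\subjclass[2020]{Primary 60K35; secondary 60J80, 60H10}
\keywords{Aging, Coexistence, Intermittency, Parabolic Anderson Model, Symbiotic Branching Model}
\maketitle

\section{Introduction}

The symbiotic branching model of Etheridge and Fleischmann \cite{EF04} is the system
\begin{equation}\label{sbm}
\begin{split}
du_t(x)&=\Delta u_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dB^1_t(x),\\
dv_t(x)&=\Delta v_t(x)\,dt+\sqrt{\kappa u_t(x)v_t(x)}\,dB^2_t(x),\qquad x\in\Z^d .
\end{split}
\end{equation}
Here $\kappa>0$ is the branching rate. The operator $\Delta$ generates the rate one simple random walk, with semigroup $P_t$ and kernel $p_t$. The Brownian motions $B^1(x),B^2(x)$ have correlation $\varrho$, and pairs at different sites are independent. For $\varrho=0$ one obtains the mutually catalytic model of \cite{DP98}. For $\varrho=1$ we always take $u=v$, so that \eqref{sbm} is the parabolic Anderson model with Brownian potential. For $\varrho\in(-1,1]$ and non-negative initial conditions of subexponential growth there is a weak solution, which is unique in law and strong Markov (see \cite{DP98} and Section 3 of \cite{BDE11}). The initial condition $u_0=v_0\equiv1$ is called homogeneous.

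For summable initial conditions the total masses $U_t,V_t$ are non-negative martingales. We say that \emph{coexistence holds} if $\P[U_\infty V_\infty>0]>0$ for all summable initial conditions with $U_0V_0>0$, and that it \emph{fails} if this is true for none of them. Coexistence fails in dimensions one and two \cite{DP98,BDE11}. It holds for $d\ge3$ and $-1<\varrho\le0$ \cite{DP98,DM13}. From now on $d\ge3$, and we put
\[
q=1+\frac2d,\qquad p(\varrho)=\frac{\pi}{\arccos(-\varrho)},\qquad \varrho_d=\cos\frac{2\pi}{d+2},\qquad \G=\int_0^\infty p_{2t}(0)\,dt .
\]
Moments of order less than $p(\varrho)$ are bounded in time for every $\kappa$ \cite{BDE11}. Note that $p(\varrho)<q$ if and only if $\varrho>\varrho_d$.

Aurzada and D\"oring \cite{AD11} showed that second moments grow exponentially exactly when $\kappa\varrho\G>1$. They asked how far the properties of the parabolic Anderson model extend to $\varrho<1$, and pointed out that the transient case was largely open. D\"oring and Mytnik \cite[Section 2.3]{DM13} conjectured that for $\varrho>0$ the coexistence region is bounded by a strictly decreasing critical curve, which converges to the threshold of the parabolic Anderson model as $\varrho\uparrow1$. Very recently, Ji and Xiong showed that the range $\varrho>0$ has to be replaced by $\varrho>\varrho_d$ and that a critical rate exists there. The following is their Theorem 1.2, together with the case $\varrho=1$ from \cite{GdH07} (see \cite[Theorem 1.5]{GM22}).

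\begin{thm}[\cite{JX26,GdH07}]\label{known}
If $0<\varrho<\varrho_d$, coexistence holds for all $\kappa$. If $\varrho\in(\varrho_d,1]$, there is $\kappa_c(\varrho)\in(0,\infty)$ such that coexistence holds for $\kappa<\kappa_c(\varrho)$ and fails for $\kappa>\kappa_c(\varrho)$. Moreover, $\liminf_{\varrho\uparrow1}\kappa_c(\varrho)\ge\kappa_c(1)$.
\end{thm}

We use only the second sentence of this theorem. It leaves several questions open. What happens at $\kappa_c$? How is the transition related to intermittency? Is the curve decreasing, and does it converge to $\kappa_c(1)$? The purpose of this paper is to answer them.

For directed polymers, the discrete time counterpart of $\varrho=1$, the first two questions were settled by Junk \cite{J22,J22b,J23} and by Junk and Lacoin \cite{JL24,JL24b}. They proved that weak disorder holds at the critical point and identified $1+2/d$ as the critical moment exponent. Our strategy owes much to this work. Their proofs use that the partition function is a positive linear functional of the initial condition, and \eqref{sbm} has no such structure for $\varrho<1$. Instead we apply Mytnik's self-duality \cite{M98,EF04} to powers of the complex pairing, for two systems with different parameters. The error term then has a sign, and an inequality of Pichorides \cite{P72} for conjugate functions bounds it from below. This gives a lower bound for the moments of the system restarted from an arbitrary configuration, which takes the place of linearity.

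The results are stated in Section \ref{results}. In Section \ref{dual} we derive the consequences of self-duality, in Section \ref{mass} we analyse the moments of the total mass, and Section \ref{main} contains the proofs of the main results.

\section{Results}\label{results}

\subsection{Intermittency}
For homogeneous initial conditions and $p\in(1,2]$ let
\[
\gamma_p(\kappa,\varrho)=\lim_{t\to\infty}\frac1t\log\E[u_t(0)^p]
\]
be the $p$-th Lyapunov exponent. The limit exists by Lemma \ref{basic}. The main theorem says that coexistence is decided by $\gamma_q$.

\begin{thm}[Sharp Transition for Symbiotic Branching]\label{T1}
Let $\varrho\in(\varrho_d,1]$. Then
\[
\text{coexistence holds}\iff\gamma_{1+2/d}(\kappa,\varrho)=0\iff\kappa\le\kappa_c(\varrho).
\]
Moreover, for homogeneous initial conditions the following is true.
\begin{itemize}
\item[i)] If $\kappa<\kappa_c$, then $\sup_t\E[u_t(0)^q]\le C(d,\varrho)/(\kappa_c-\kappa)$, and $\sup_t\E[u_t(0)^p]<\infty$ for some $p>q$.
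\item[ii)] If $\kappa=\kappa_c$ and $p>1$, then $\sup_t\E[u_t(0)^p]<\infty$ if and only if $p<q$. Further, $\gamma_p>0$ for all $p\in(q,2]$.
\item[iii)] If $\kappa>\kappa_c$, then $\gamma_p>0$ for all $p\in(p(\varrho),2]$.
\end{itemize}
\end{thm}

Thus the supremum of the orders of bounded moments equals $1+2/d$ along the whole critical curve, whatever the correlation. It drops to $p(\varrho)$ as soon as the curve is crossed.

One ingredient extends the dichotomy of \cite{AD11} from second moments to real moments.

\begin{prop}\label{P1}
Let $\varrho\in(0,1]$, $p\in(p(\varrho),2]$ and $\kappa_p(\varrho)=\sup\{\kappa\ge0:\gamma_p(\kappa,\varrho)=0\}$. Then, for homogeneous initial conditions and $\kappa<\kappa_p$,
\[
\sup_t\E[u_t(0)^p]\le\frac{C(p,\varrho)}{1-\kappa/\kappa_p}.
\]
\end{prop}

In \cite{AD11} it was suspected that the two types have their peaks on the same islands. Lemma \ref{pich} confirms this at the level of moments: for $p\in(p(\varrho),2]$, the $p$-th moments of $u_t(0)\wedge v_t(0)$ and $u_t(0)$ are comparable, uniformly in $t$ and $\kappa$.

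\subsection{The Critical Curve}
Parts i) and ii) of the next theorem prove the monotonicity and the limit conjectured in \cite{DM13}.

\begin{thm}[Shape of the Critical Curve]\label{T2}
On $(\varrho_d,1]$ the following hold.
\begin{itemize}
\item[i)] $(1+\varrho)\kappa_c(\varrho)$ is non-increasing. In particular, $\kappa_c$ is strictly decreasing.
\item[ii)] $\kappa_c$ is continuous. In particular, $\kappa_c(\varrho)\to\kappa_c(1)$ as $\varrho\uparrow1$.
\item[iii)] $\inf_{\varrho}\varrho\,\kappa_c(\varrho)>1/\G$.
\end{itemize}
\end{thm}

By iii), for every $\varrho>\varrho_d$ there is an interval of rates with coexistence and exponentially growing second moments. For $\varrho$ close to one this is Corollary 1.3 of \cite{JX26}. We do not treat the boundary value $\varrho=\varrho_d$, nor the limit of $\kappa_c$ as $\varrho\downarrow\varrho_d$.

Part i) rests on Theorem \ref{T1} and a comparison in both parameters.

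\begin{prop}\label{P2}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be solutions with parameters $(\kappa,\varrho)$ and $(\tilde\kappa,\tilde\varrho)$ and the same bounded initial condition. If $-1<\tilde\varrho\le\varrho\le1$ and $\tilde\kappa(1+\tilde\varrho)\le\kappa(1+\varrho)$, then for all summable $\phi\ge0$, $t\ge0$ and $p\in(1,2]$,
\[
\E[\la\tilde u_t+\tilde v_t,\phi\ra^p]\le\E[\la u_t+v_t,\phi\ra^p].
\]
\end{prop}

The closest earlier results are in \cite{JX26}. There, coexistence is shown to be monotone in $\kappa$ for fixed $\varrho$, and Proposition 2.4 compares total masses in the case $\varrho=1$, $\tilde\kappa=\kappa$.

\subsection{Aging}
Following \cite{DD07}, aging occurs for a test-function $f$ if the limit of
\[
C_f(t,s)=\operatorname{cor}[f(u_t(0)),f(u_{t+s}(0))]
\]
depends on the way in which $t$ and $s$ tend to infinity. For linear $f$ and $\varrho>0$ there is no aging \cite{AD11}, and it was suggested there that linearity of $f$ is inessential. Bounded test-functions, however, detect the critical curve.

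\begin{thm}[Aging for Bounded Test-Functions]\label{T3}
Let $\varrho\in(\varrho_d,1)$, let the initial conditions be homogeneous, and let $f$ be bounded, continuous and strictly monotone on $[0,\infty)$.
\begin{itemize}
\item[i)] If $\kappa\le\kappa_c$, then $C_f(t,s)\to0$ as $t,s\to\infty$, so there is no aging.
\item[ii)] If $\kappa>\kappa_c$, then $\lim_{t\to\infty}C_f(t,s)=1$ for all $s>0$ and $\lim_{s\to\infty}C_f(t,s)=0$ for all $t>0$, so aging occurs.
\end{itemize}
\end{thm}

\section{Proofs}

\subsection{Some Consequences of Self-Duality}\label{dual}
Throughout, $p\in(1,2]$ and $c_p=p(p-1)/2$. For a configuration $z=(u,v)$ put
\[
w=\frac{u+v}2,\qquad y=\frac{u-v}2,\qquad\text{so that}\quad |y|\le w,\quad uv=w^2-y^2 .
\]
The total masses are $U,V,W,Y$. We write $\E^z$ for the process started in $z$, and $\E^\delta$ if $u_0=v_0=\delta_0$. Further, let
\[
b=\frac{\kappa(1+\varrho)}2,\qquad\theta=\frac{\pi}{2p(\varrho)},\qquad\omega=\tan\theta=\sqrt{\frac{1+\varrho}{1-\varrho}} .
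\]
For $\varrho<1$, the martingale parts of $w_t(x)$ and $\omega y_t(x)$ are orthogonal, and each has quadratic variation $b\,u_tv_t(x)\,dt$. Hence $Z_t=W_t+\ii\omega Y_t$ is a conformal martingale in the sector $|\arg|\le\theta$. For $\varrho=1$ we have $y=0$ and read $\omega y$ as $0$.

The moment duality (\cite{EF04}, \cite[Lemma 3.3]{BDE11}) gives, for $\phi\ge0$ and integers $n\ge1$,
\begin{equation}\label{mom}
\E[\la w_{t+s},\phi\ra^n\,|\,\mathcal F_t]\le2^ne^{\kappa n^2s}\la w_t,P_s\phi\ra^n .
\end{equation}
We allow random initial conditions. A solution is called \emph{summable} if $W_0$ has all moments, and \emph{bounded} if $\sup_x\E[w_0(x)^n]<\infty$ for all $n$. By \eqref{mom} both properties persist in time. The rate $\kappa=0$, which gives the heat flow, is also allowed.

Let $z,\tilde z$ be independent solutions with parameters $(\kappa,\varrho)$ and $(\tilde\kappa,\tilde\varrho)$, where $\tilde\varrho\le\varrho$. With principal branches, define
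\[
[z,\tilde z]=\la w,\tilde w\ra+\ii\tilde\omega\la y,\tilde y\ra,\qquad F(z,\tilde z)=\Re\big([z,\tilde z]^p\big),\qquad R(z,\tilde z)=c_p\Re\big([z,\tilde z]^{p-2}\big),
\]
and $R=0$ if $[z,\tilde z]=0$. For $\Re\zeta>0$ we have
\begin{equation}\label{elem}
0<\cos\big(\tfrac{(2-p)\pi}2\big)|\zeta|^{p-2}\le\Re(\zeta^{p-2})\le(\Re\zeta)^{p-2},\qquad\Re(\zeta^p)\le(\Re\zeta)^p .
\end{equation}
The last inequality holds because, by the first, $\Re(\zeta^p)$ is an even concave function of $\operatorname{Im}\zeta$. In particular,
\begin{equation}\label{upper}
0\le w(x)^2\tilde w(x)^2R(z,\tilde z)\le w(x)^p\tilde w(x)^p .
\end{equation}

\begin{lem}\label{inter}
Let one of $z,\tilde z$ be summable and the other bounded. Put $b'=\kappa(\varrho-\tilde\varrho)/(1-\tilde\varrho)$, with $b'=0$ if $\varrho=\tilde\varrho$. Then
\[
\E F(z_T,\tilde z_0)-\E F(z_0,\tilde z_T)=\int_0^T\sum_x\E\Big[u_tv_t(x)\big((b-\tilde b)\tilde u\tilde v+b'\tilde y^2\big)_{T-t}(x)\,R(z_t,\tilde z_{T-t})\Big]dt .
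\]
\end{lem}

\begin{proof}
Let $f(\zeta)=(\eps+\zeta)^p$ and $g(t,s)=\E f([z_t,\tilde z_s])$. For fixed $s$, the complex semimartingale $t\mapsto[z_t,\tilde z_s]$ has drift $[\Delta z_t,\tilde z_s]$, and its bracket with itself grows at rate
\[
\sum_xuv(x)\Big(b\tilde w^2-\frac{\kappa(1-\varrho)}2\tilde\omega^2\tilde y^2\Big)(x)=\sum_xuv(x)\big(b\tilde u\tilde v+b'\tilde y^2\big)(x).
\]
For fixed $t$, the process $s\mapsto[z_t,\tilde z_s]$ has the same drift, since $\Delta$ is symmetric. Its bracket grows at rate $\tilde b\sum_xuv\tilde u\tilde v(x)$. By It\^o's formula and \eqref{mom}, $g$ is continuously differentiable and
\[
(\partial_t-\partial_s)g=\frac12\sum_x\E\Big[u_tv_t(x)\big((b-\tilde b)\tilde u\tilde v+b'\tilde y^2\big)_s(x)f''([z_t,\tilde z_s])\Big].
\]
Integrate along $s=T-t$, take real parts and let $\eps\to0$. The sum is dominated by $C\sum_x(w\tilde w)^p(x)\le C\la w,\tilde w\ra^p$.
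\end{proof}

For equal parameters the right-hand side vanishes. With $\tilde z_0=(\phi,\phi)$ this and \eqref{elem} give
\begin{equation}\label{sd}
\E[\la w_T,\phi\ra^p]=\E F(z_0,\tilde z_T)\le\E[\la w_0,\tilde w_T\ra^p].
\end{equation}
Our central quantity is
\[
m_p(T)=\E^\delta[W_T^p].
\]
It is non-decreasing in $T$. By \eqref{sd} it equals $\E[w_T(0)^p]$ for homogeneous initial conditions, and then $m_p(T)\le\E[u_T(0)^p]\le2^pm_p(T)$.

\begin{lem}\label{basic}
For summable $z$,
\begin{gather}
\frac d{dt}\E^z[W_t^p]=c_pb\,\E^z[\la u_t,v_t\ra W_t^{p-2}],\label{der}\\
\E^z[W_T^p]\le m_p(T)W_0^p,\qquad\E^z\|w_T\|_p^p\le m_p(T)\|w_0\|_p^p .\label{sub}
\end{gather}
In particular, $m_p$ is submultiplicative and $\gamma_p$ exists.
\end{lem}

\begin{proof}
For \eqref{der} use Lemma \ref{inter} with $\tilde\varrho=\varrho$, $\tilde\kappa=0$ and $\tilde z\equiv(1,1)$. The first bound in \eqref{sub} follows from \eqref{sd} with $\phi\equiv1$ and Minkowski's inequality. For the second take $\phi=\delta_x$, sum over $x$, and use shift invariance and Young's convolution inequality. The Markov property gives the last claim.
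\end{proof}

In the rest of this section and in Section \ref{mass} we assume $\varrho>0$. The next lemma is a form of the conjugate function inequality for orthogonal martingales; compare \cite{BW95}.

\begin{lem}\label{pich}
Let $u_0=v_0$ and $\phi\ge0$, one of them summable and the other bounded. Then
\[
\|\omega\la y_T,\phi\ra\|_{L^p}\le\tan\big(\tfrac\pi{2p}\big)\|\la w_T,\phi\ra\|_{L^p}.
\]
If $p>p(\varrho)$, then $\eta_0:=1-\tan(\frac\pi{2p})/\omega>0$ and
\[
\|\la u_T,\phi\ra\wedge\la v_T,\phi\ra\|_{L^p}\ge\eta_0\|\la w_T,\phi\ra\|_{L^p}.
\]
\end{lem}

\begin{proof}
The case $\varrho=1$ is trivial, with $\eta_0=1$. Otherwise let $\zeta=\la w_T,\phi\ra+\ii\omega\la y_T,\phi\ra$. Apply Lemma \ref{inter} with $\tilde\varrho=\varrho$ and with $\tilde z$ the heat flow started in $(2\phi,0)$. It gives $\E\Re(\zeta^p)=\la w_0,P_T\phi\ra^p\ge0$. Pichorides \cite{P72} showed that for $1<p\le2$ there is $B_p>0$ with
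\[
|\sin a|^p\le\tan^p\big(\tfrac\pi{2p}\big)\cos^pa-B_p\cos(pa),\qquad|a|\le\pi/2 .
\]
Take $a=\arg\zeta$, multiply by $|\zeta|^p$ and take expectations. The second claim follows, because the minimum equals $\la w_T,\phi\ra-|\la y_T,\phi\ra|$.
\end{proof}

\begin{lem}\label{cont}
For fixed $T$, $m_p(T)$ is continuous in $(\kappa,\varrho)\in(0,\infty)\times(0,1]$.
\end{lem}

\begin{proof}
Label two pairs of parameters so that $\tilde\varrho\le\varrho$. Start $z$ in $(\delta_0,\delta_0)$ and let $\tilde z$ be homogeneous. Lemma \ref{inter}, \eqref{upper}, \eqref{mom}, the bound $\tilde y^2\tilde w^{p-2}\le|\tilde y|^p$ and Lemma \ref{pich} give
\[
|m_p(T)-\tilde m_p(T)|\le C\big(|b-\tilde b|+b'\tilde\omega^{-p}\big),
\]
with $C$ locally uniform in the rates. If both correlations tend to the same limit below one, then $b'\to0$. If they tend to one, then $b'\le\kappa$ and $\tilde\omega\to\infty$.
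\end{proof}

We now bound the error term of Lemma \ref{inter} from below.

\begin{lem}\label{key}
Let $p>p(\varrho)$, and let $\tilde z$ be homogeneous, with correlation $\varrho$ and any rate. For every summable configuration $z$ and every $x$ with $w(x)>0$,
\[
\E[\tilde u_T\tilde v_T(x)R(z,\tilde z_T)]\ge\eta\,c_pW^{p-2}\,\tilde m_p(T),
\]
where $\eta=\eta_0^2\cos(\frac{(2-p)\pi}2)(1+\tan\frac\pi{2p})^{p-2}$.
\end{lem}

\begin{proof}
Let $X=\tilde u_T(x)\wedge\tilde v_T(x)$ and $\zeta=[z,\tilde z_T]$, so that $\zeta\ne0$ on $\{X>0\}$. By Lemma \ref{pich} and Minkowski's inequality,
\[
\|X\|_{L^p}\ge\eta_0\tilde m_p(T)^{1/p},\qquad\|\zeta\|_{L^p}\le\big(1+\tan\tfrac\pi{2p}\big)W\tilde m_p(T)^{1/p}.
\]
H\"older's inequality gives $\E[X^2|\zeta|^{p-2}]\ge\|X\|_{L^p}^2\|\zeta\|_{L^p}^{p-2}$. Now use \eqref{elem}.
\end{proof}

The following restart inequality is our substitute for linearity.

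\begin{lem}\label{restart}
Let $z,\tilde z$ be as in Lemma \ref{inter}, with equal parameters and $\tilde z_0=(\phi,\phi)$. Then, for $L>0$ and $S\ge0$,
\begin{equation}\label{R1}
\begin{split}
\E[\la w_{L+S},\phi\ra^p]&\ge\E^{P_Lz_0}[\la w_S,\phi\ra^p]\\
&\quad+be^{-2L}\int_0^L\sum_x\E\big[u_sv_s(x)\,\tilde u_S\tilde v_S(x)\,R(P_{L-s}z_s,\tilde z_S)\big]ds .
\end{split}
\end{equation}
If $p>p(\varrho)$, then for every summable configuration $z$,
\begin{equation}\label{R2}
\E^z[W_{L+S}^p]\ge\eta e^{-2L}\big(\E^z[W_L^p]-W_0^p\big)\,m_p(S).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{sd}, the left-hand side of \eqref{R1} is $\E F(z_L,\tilde z_S)$, and the first term on the right is $\E F(z_0,P_L\tilde z_S)$. Apply Lemma \ref{inter} on $[0,L]$ to $z$ and the heat flow started in $\tilde z_S$, and use $p_s(0)\ge e^{-L}$ for $s\le L$. For \eqref{R2} take $\phi\equiv1$ and use Lemma \ref{key} and \eqref{der}.
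\end{proof}

\subsection{Moments of the Total Mass}\label{mass}

\subsubsection{Preliminaries}
Let $\tau_K=\inf\{t:W_t\ge K\}$. The following lemma adapts an argument of Junk \cite{J22} to the sector.

\begin{lem}\label{coex}\
\begin{itemize}
\item[i)] Coexistence holds if and only if $m_p$ is bounded for some $p>p(\varrho)$.
\item[ii)] If $m_r$ is bounded and $r\in(1,2)$, then $m_p$ is bounded for some $p>r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r\in[1,2)$. Suppose that $\sigma$ is a stopping time such that, under $\P^\delta$,
\begin{equation}\label{stop}
W^*:=\sup_{t\le\sigma}W_t\in L^2\qquad\text{and}\qquad\E^\delta[W_\sigma^r;\sigma<\infty]<1 .
\end{equation}
By dominated convergence, $\lambda:=\E^\delta[W_\sigma^p;\sigma<\infty]<1$ for some $p\in(r,2]$. The strong Markov property and \eqref{sub} give $m_p(T)\le\E^\delta[(W^*)^p]+\lambda m_p(T)$, so $m_p$ is bounded. If $m_r$ is bounded, then $K^r\P^\delta[\tau_K<\infty]\to0$ by Doob's inequality. Thus $\sigma=\tau_K$ with $K$ large proves ii).

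For i), let $h(\zeta)=\Re(\zeta^{p(\varrho)})$. Then $h(Z_t)$ is a non-negative martingale, and $h(Z)>0$ if and only if $UV>0$. If $m_p$ is bounded for some $p>p(\varrho)$, this martingale is uniformly integrable by \eqref{sub}. Hence $\E[h(Z_\infty)]=h(Z_0)$ and coexistence holds.

Conversely, assume coexistence. Choose $K>1$ with $\P^\delta[\tau_K=\infty,U_\infty V_\infty>0]>0$, and let $\sigma=\inf\{t\ge\tau_K:Y_t=0\}$. By Fatou's lemma,
\[
\E^\delta[W_\sigma^{p(\varrho)};\sigma<\infty]\le1-\E^\delta[h(Z_\infty);\sigma=\infty]<1 .
\]
If $\varrho=1$, then $W^*\le K$. If $\varrho<1$, then on $[\tau_K,\sigma]$ the process $Z$ stays in one of the two sectors $0\le\pm\arg\le\theta$. There the local martingale $\Re(e^{\mp\ii\theta}Z_t^2)$ is at least $\cos(\theta)W_t^2$, and $\theta<\pi/2$. So $\sup_t\E^\delta[W_{t\wedge\sigma}^2]<\infty$, and $W^*\in L^2$ by Doob's inequality. Thus \eqref{stop} holds with $r=p(\varrho)$.
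\end{proof}

\subsubsection{Analysis of $p=q$, Subexponential Growth}
For polymers, weak disorder implies bounded moments of all orders below $q$ \cite{J22b}. The reason is that a peak of height $s^{d/2}$ is still felt after time $s$, on about $s^{d/2}$ sites. We use the same idea in a form that needs no independence.

\begin{prop}\label{gap}
If coexistence holds, then $\gamma_q=0$.
\end{prop}

\begin{proof}
Let $z$ be homogeneous. Constants may depend on $d,\kappa,\varrho$, but on no time parameter.

\emph{Step 1, typical configurations:} Let $A_t(x)$ be the event that
\[
\sum_{|x'-x|\le r}w_t(x')\le K(1+r)^d\quad\text{for all }r\ge0,
\]
and $A_t=A_t(0)$. The field $w_t$ is shift invariant with mean one, so the maximal ergodic inequality gives $\P[A_t^c]\le C/K$. By Lemma \ref{coex}, $m_p$ is bounded for some $p>p(\varrho)$. Apply Lemma \ref{pich} with an exponent in $(p(\varrho),p)$, and then the Paley--Zygmund inequality. This gives $\eps>0$ with $\P[u_t(x)\wedge v_t(x)\ge\eps]\ge3\eps$ for all $t,x$. Fix $K$ such that $\P[A_t^c]\le\eps$ for all $t$. Then
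\begin{equation}\label{typ}
\E[u_{t'}v_{t'}(x);A_t\cap A_{t'}]\ge\eps^3\qquad\text{for all }t,t',x .
\end{equation}
For $s\ge1$ we have $p_s(x)\le Cs^{-d/2}(1+|x|/\sqrt s)^{-d-1}$, and $p_s(x)\ge c_0s^{-d/2}$ if $|x|\le\sqrt s$. By the upper bound there is $C_0$ such that
\begin{equation}\label{max}
P_sw_t(0)\le C_0\quad\text{on }A_t(x),\qquad\text{for }s\ge1,\ |x|\le\sqrt s .
\end{equation}

\emph{Step 2, upper bound:} We claim that for every $N\ge1$ there is $t\ge0$ with
\begin{equation}\label{lin}
\E[w_{t+N}(0)^q;A_t]\le CN .
\end{equation}
Put $X_i=w_{(i+1)N}(0)1_{A_{iN}}$ and $a_n=4C_0c_0^{-1}(nN)^{d/2}$. For an integer $j$, consider the mean one martingale $M_t=P_{jN-t}w_t(0)$, $t\le jN$. For $1\le n<j$ let $t'=(j-n)N$ and $t=t'-N$. The martingale property gives
\[
\E\sqrt{M_t}-\E\sqrt{M_{t'}}=\E\bigg[\frac{(\sqrt{M_{t'}}-\sqrt{M_t})^2}{2\sqrt{M_t}}\bigg],
\]
with $0/0=0$. Call $x$ a peak if $|x|\le\sqrt{nN}$, $A_t(x)$ occurs and $w_{t'}(x)\ge a_n$. If there is a peak, then $M_{t'}\ge4C_0\ge4M_t$ by \eqref{max}. The integrand is therefore always at least $c(nN)^{-d/2}\sum_{x\text{ peak}}w_{t'}(x)$. Using shift invariance and summing over $n$, we obtain
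\[
\sum_{n=1}^{j-1}\E[X_{j-n-1};X_{j-n-1}\ge a_n]\le C .
\]
Summation over $j\le2I$ shows that for every integer $I\ge1$ there is $i<I$ with
\[
\sum_{n=1}^I\E[X_i;X_i\ge a_n]\le2C .
\]
By \eqref{mom} and \eqref{max}, $\sup_i\E[X_i^2]<\infty$ for fixed $N$. Also $\sum_n1/a_n<\infty$, since $d\ge3$. So for large $I$ the terms with $n>I$ add at most one to the last sum. Finally, $\E[X_i]\le1$ and
\[
X_i^q\le CNX_i\big(1+\#\{n\ge1:a_n\le X_i\}\big).
\]
This proves \eqref{lin} with $t=iN$.

\emph{Step 3, lower bound:} Let $S\ge1$, $N=S+1$, and let $t$ be as in \eqref{lin}. Apply \eqref{R1} with $p=q$, $L=1$ and $\phi=\delta_0$ to the bounded solution $z_{t+\cdot}1_{A_t}$. The integrand is non-negative, so we may restrict it to $A_{t+s}$. On this event $P_{1-s}w_{t+s}(x)\le C(1+|x|)^d$, and hence
\[
\big|[P_{1-s}z_{t+s},\tilde z_S]\big|\le C\hat W_S,\qquad\text{where }\hat W_S=\sum_x(1+|x|)^d\tilde w_S(x).
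\]
Now \eqref{elem}, \eqref{typ} and \eqref{lin} give $\E[\la\tilde u_S,\tilde v_S\ra\hat W_S^{q-2}]\le CS$.

Let $H_S$ be the part of $\hat W_S$ coming from $|x|>S^2$. By \eqref{mom} and the Poisson bound for the number of jumps of the walk, $\sup_{S\ge1}\E[H_S^2]<\infty$. If $H_S\le\tilde W_S$, then $\hat W_S\le CS^{2d}\tilde W_S$. Otherwise $\la\tilde u_S,\tilde v_S\ra\tilde W_S^{q-2}\le H_S^q$. By \eqref{der} we conclude that $m_q'(S)\le CS^{2d+1}$, so $\gamma_q=0$.
\end{proof}

Next we show that $\gamma_q$ vanishes somewhat beyond the second moment threshold. Step 2 below is a two-type version of Birkner's size-biasing bound \cite{B04}.

\begin{prop}\label{pin}
There is $\beta>1/\G$, depending only on $d$, such that $\gamma_q(\beta/\varrho,\varrho)=0$ for all $\varrho\in(\varrho_d,1]$.
\end{prop}

\begin{proof}
For independent rate one simple random walks $\xi,\xi'$ started in $0$, let
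\[
\Pi_T=\Pi_T(\xi)=\E\Big[\exp\Big(\beta\int_0^T1_{\{\xi_s=\xi_s'\}}\,ds\Big)\,\Big|\,\xi\Big].
\]
Birkner and Sun proved that there is $\beta>1/\G$ for which $\Pi_\infty=\sup_T\Pi_T$ is almost surely finite. See \cite[Theorem 1.3]{BS10} for $d\ge4$ and \cite[Theorem 1.2]{BS11} for $d=3$. Fix this $\beta$ and let $\kappa\varrho=\beta$.

\emph{Step 1, $\E[\Pi_T^{2/d}]\le CT$ for $T\ge1$:} The variable $X_n=\Pi_T(\xi_{nT+\cdot}-\xi_{nT})-1$ has the law of $X_0$ and is independent of $\xi$ up to time $nT$. Moreover,
\[
\Pi_{(n+1)T}-\Pi_{nT}\ge p_{nT}(\xi_{nT})X_n .
\]
Choose $K$ and $c$ such that $\P[\Pi_\infty\le K]\ge3/4$ and $\P[p_s(\xi_s)\ge cs^{-d/2}]\ge3/4$ for all $s\ge1$. For $n\ge1$, the events
\[
\big\{\Pi_{nT}\le K,\ p_{nT}(\xi_{nT})\ge c(nT)^{-d/2},\ cX_n>K(nT)^{d/2}\big\}\subset\{\Pi_{nT}\le K<\Pi_{(n+1)T}\}
\]
are disjoint. Hence $\sum_{n\ge1}\P[cX_0>K(nT)^{d/2}]\le2$, which gives the claim.

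\emph{Step 2, $\E^\delta[U_TV_T^{2/d}]\le\E[\Pi_T^{2/d}]$:} For a fixed path $\xi$ let
\[
\psi_t(x)=\E\Big[\exp\Big(\beta\int_t^T1_{\{\xi_s=\xi_s'\}}\,ds\Big)\,\Big|\,\xi_t'=x\Big],\qquad N_t=\la v_t,\psi_t\ra,\qquad g(a)=(\eps+a)^{2/d}.
\]
Since $-\partial_t\psi=\Delta\psi+\beta\psi\delta_{\xi_t}$, the drift of $N_t$ is $-\beta v_t\psi_t(\xi_t)$. Its covariation with $u_t(\xi_t)$ grows at rate $\beta u_tv_t\psi_t(\xi_t)$. These two terms cancel in It\^o's formula for $u_t(\xi_t)g(N_t)$. As $g''\le0$, we get
\[
\begin{split}
&\E^\delta[u_T(\xi_T)g(V_T)]-u_0(\xi_0)g(N_0)\\
&\qquad\le\E^\delta\Big[\int_0^T\Delta u_t(\xi_t)g(N_t)\,dt+\sum_{t\le T}\big(u_t(\xi_t)-u_t(\xi_{t-})\big)g(N_t)\Big].
\end{split}
\]
Integrate over $\xi$ with respect to the law of the walk started from counting measure. All terms are integrable, since $N_t\le e^{\beta T}V_t$. This law is invariant under time reversal. For fixed $z$, the process $N_t$ is continuous and depends on $\xi$ only through $(\xi_s)_{s\ge t}$. So the compensation formula for the reversed walk shows that the right-hand side integrates to zero. The left-hand side integrates to $\E^\delta[U_Tg(V_T)]-\E[g(\Pi_T)]$. Let $\eps\to0$.

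Since $q>p(\varrho)$, Lemma \ref{pich} and the two steps give $\eta_0^qm_q(T)\le\E^\delta[U_TV_T^{2/d}]\le CT$.
\end{proof}

\subsubsection{Analysis of $\kappa\varrho\G>1$, Exponential Growth}
Above the second moment threshold, one large value of $m_p$ forces exponential growth of all higher moments. Localization by a Green function functional goes back to Carmona and Hu \cite{CH06}. Restarting at localized configurations is an idea of Junk and Lacoin \cite{JL24,JL24b}.

\begin{prop}\label{finite}
Let $1<p<p'\le2$. Let $\mathcal K\subset(0,\infty)\times(0,1]$ be a compact set of parameters on which $p(\varrho)<p$ and $\kappa\varrho\G>1$. There is $K_0<\infty$ such that, for all $(\kappa,\varrho)\in\mathcal K$,
\[
\sup_Sm_p(S)>K_0\quad\Longrightarrow\quad\gamma_{p'}>0 .
\]
\end{prop}

\begin{proof}
All constants are uniform on $\mathcal K$.

\emph{Step 1, localization:} Let $\Gamma=\int_0^Lp_{2s}\,ds$. Choose $L$ and $\eps\in(0,\Gamma(0)]$ such that $\kappa\varrho\Gamma(0)-1\ge2\eps b$ on $\mathcal K$. The functional $J(z)=\la u,\Gamma*v\ra$ satisfies $0\le J\le\Gamma(0)W^2$. Since $2\Delta\Gamma=p_{2L}-\delta_0$, the drift of $J(z_t)$ is
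\[
\la u_t,P_{2L}v_t\ra+(\kappa\varrho\Gamma(0)-1)\la u_t,v_t\ra\ge2\eps b\la u_t,v_t\ra .
\]
Hence $\E^z[J(z_\sigma)]\ge2\eps(\E^z[W_\sigma^2]-W_0^2)$ for bounded stopping times $\sigma$. Let
\[
\mathcal L=\{z\ne0:J(z)\ge\eps W^2\},
\]
a set which contains $(\delta_0,\delta_0)$. Splitting the expectation of $J(z_\sigma)$ according to $\mathcal L$ gives
\begin{equation}\label{loc}
\Gamma(0)\,\E^z[W_\sigma^2;z_\sigma\in\mathcal L]\ge\eps\big(\E^z[W_\sigma^2]-2W_0^2\big).
\end{equation}

\emph{Step 2, one step of growth:} Let $z\in\mathcal L$ with $W_0=1$. Since $\varrho>0$, we have $\E^z[u_sv_s(x)]\ge P_su(x)P_sv(x)$. So \eqref{der} gives $\E^z[W_L^2]-1\ge bJ(z)\ge b\eps$. By \eqref{mom} the fourth moment of $W_L$ is bounded, and therefore $\P^z[|W_L-1|\ge c]\ge c$. Strict convexity gives $\E^z[W_L^p]-1\ge c'$.

Suppose that $m_p(S)>K_0$ and let $T=L+S$. By \eqref{R2},
\[
c''K_0\le\E^z[W_T^p]\le1+\sum_{k\ge0}2^{(k+1)p}\,\P^z[\tau_{2^k}\le T]\le1+C\sup_{k\ge0}2^{kp'}\P^z[\tau_{2^k}\le T].
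\]
If $K_0$ is large enough, there is thus a smallest $K=2^{k(z)}\ge1$ with
\[
K^{p'}\P^z[\tau_K\le T]\ge2+2\Gamma(0)/\eps .
\]
Let $\sigma=\tau_K\wedge T$. Since $W_\sigma\le K$ and $p'\le2$, inequality \eqref{loc} yields
\[
\E^z[W_\sigma^{p'};z_\sigma\in\mathcal L]\ge K^{p'-2}\frac\eps{\Gamma(0)}\big(K^2\P^z[\tau_K\le T]-2\big)\ge2 .
\]

\emph{Step 3, iteration:} Positive multiples of solutions are solutions. Start in $(\delta_0,\delta_0)$ and repeat Step 2 as long as the configuration reached lies in $\mathcal L$. The strong Markov property gives stopping times $\sigma_n\le nT$ with $\E^\delta[W_{\sigma_n}^{p'}]\ge2^n$. As $W^{p'}$ is a submartingale, $m_{p'}(nT)\ge2^n$.
\end{proof}

\subsubsection{Analysis of $p>q$, Bounded Moments}
Boundedness of a moment of order greater than $q$ survives small changes of the parameters. For polymers see \cite{J23}.

\begin{prop}\label{open}
Let $p\in(q,2]$, and let $m_p$ be bounded at $(\kappa,\varrho)$. Then $m_p$ is bounded at all $(\kappa',\varrho')$ with $\varrho\le\varrho'\le1$ which are close enough to $(\kappa,\varrho)$.
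\end{prop}

\begin{proof}
Let $m=\sup_Tm_p(T)$, $n(T)=\E^\delta\|w_T\|_p^p$ and $a=d(p-1)/2>1$. Then $\|p_s\|_p^p\le C(1+s)^{-a}$, and \eqref{sub} gives
\begin{equation}\label{almost}
n(T+s)\le m\,n(T),\qquad s,T\ge0 .
\end{equation}

\emph{Step 1, $n(T)\to0$:} Let $G=\int_0^\infty p_{2s}\,ds$. The non-negative process $\la w_t,G*w_t\ra$ has drift $-\|w_t\|_2^2+b\G\la u_t,v_t\ra$. Hence $\E^\delta\int_0^{\tau_K}\|w_t\|_2^2\,dt\le\G K^2$ for $K\ge1$, and $\int_0^\infty\|w_t\|_2^2\,dt<\infty$ almost surely. Since $\|w_t\|_p^p\le W_t\|w_t\|_2^{p-1}$, the time averages of $\|w_t\|_p^p$ tend to zero almost surely. They are dominated by the integrable variable $\sup_tW_t^p$. So $\liminf n(T)=0$, and \eqref{almost} gives the claim.

\emph{Step 2, $n$ is integrable:} Let $\tilde z^x$ be an independent solution started in $(\delta_x,\delta_x)$. By \eqref{sd}, $n(3T)=\sum_x\E F(z_{2T},\tilde z_T^x)$. Apply Lemma \ref{inter} to $z_{T+\cdot}$ and the heat flow started in $\tilde z_T^x$. With \eqref{elem}, \eqref{upper} and shift invariance we obtain
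\[
n(3T)\le\sum_x\E[\la w_T,P_T\tilde w_T^x\ra^p]+b\int_0^Tn(2T-s)\,\E^\delta\|P_sw_T\|_p^p\,ds .
\]
By Young's inequality the first term is at most $m^2\|p_T\|_p^p$, and $\E^\delta\|P_sw_T\|_p^p\le n(T)\wedge m\|p_s\|_p^p$. By Step 1, the integral of this minimum over $s\ge0$ tends to zero as $T\to\infty$. Using \eqref{almost} we get, for large $T$,
\[
n(3T)\le CT^{-a}+\tfrac12\,3^{-a}n(T).
\]
So $3^{ja}n(3^j)$ is bounded in $j$, and $\chi:=\int_0^\infty n(T)\,dT<\infty$ by \eqref{almost}.

\emph{Step 3, perturbation:} Let $n_1$ be the function $n$ for $(\kappa',\varrho')$. Apply Lemma \ref{inter} to this system and $\tilde z^x$, sum over $x$ and use \eqref{upper}. This gives
\[
n_1(T)\le n(T)+\eps\int_0^Tn_1(t)\,n(T-t)\,dt,
\]
where $\eps\to0$ as $(\kappa',\varrho')\to(\kappa,\varrho)$. If $\eps\chi<1$, then $\int_0^Tn_1(t)\,dt\le\chi/(1-\eps\chi)$ for all $T$. Since $\la u,v\ra W^{p-2}\le\|w\|_p^p$, the assertion follows from \eqref{der}.
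\end{proof}

\subsection{Proofs of the Main Results}\label{main}

\begin{proof}[Proof of Proposition \ref{P2}]
Apply Lemma \ref{inter} to $z$ and a solution with parameters $(\tilde\kappa,\tilde\varrho)$ started in $(\phi,\phi)$. The right-hand side is non-negative, since $b\ge\tilde b$, $b'\ge0$ and $R\ge0$. The first term on the left is $\E[\la w_T,\phi\ra^p]$. By \eqref{sd}, the second term is the same moment for the parameters $(\tilde\kappa,\tilde\varrho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\tilde\kappa<\kappa$ and $\gamma_p(\kappa,\varrho)=0$. Start $z$ in $(\delta_0,\delta_0)$ with rate $\kappa$, and let $\tilde z$ be homogeneous with rate $\tilde\kappa$ and the same correlation. Lemmas \ref{inter} and \ref{key} and \eqref{der} give the renewal-type inequality
\[
m_p(T)-\tilde m_p(T)\ge\eta\Big(1-\frac{\tilde\kappa}\kappa\Big)\int_0^Tm_p'(t)\,\tilde m_p(T-t)\,dt .
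\]
For $\lambda>0$ let $M=\lambda\int_0^\infty e^{-\lambda T}m_p(T)\,dT\in(1,\infty)$, and define $\tilde M\ge1$ in the same way. Taking Laplace transforms,
\[
M-1\ge M-\tilde M\ge\eta(1-\tilde\kappa/\kappa)(M-1)\tilde M .
\]
Divide by $M-1$ and let $\lambda\to0$. This gives $\sup_T\tilde m_p(T)\le\eta^{-1}(1-\tilde\kappa/\kappa)^{-1}$. Now let $\kappa$ tend to $\kappa_p$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
Let $\varrho\in(\varrho_d,1]$.

\emph{Step 1, identification of $\kappa_c$:} Let $p\in(p(\varrho),q]$. Proposition \ref{gap} and Jensen's inequality give $\kappa_c\le\kappa_q\le\kappa_p$. Proposition \ref{P1} and Lemma \ref{coex} i) give $\kappa_p\le\kappa_c$. Hence
\begin{equation}\label{ident}
\kappa_p(\varrho)=\kappa_c(\varrho)\qquad\text{for all }p\in(p(\varrho),q].
\end{equation}
With Jensen's inequality this proves Theorem \ref{T1} iii). With Proposition \ref{P1} and Lemma \ref{coex} ii) it proves Theorem \ref{T1} i). By Proposition \ref{P2}, $(1+\varrho)\kappa_q(\varrho)$ is non-increasing. By Proposition \ref{pin}, $\varrho\kappa_q(\varrho)\ge\beta>1/\G$. So \eqref{ident} also proves Theorem \ref{T2} i) and iii).

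\emph{Step 2, passing to the limit:} Let $(\kappa^{(n)},\varrho^{(n)})\to(\kappa,\varrho)$, where $\kappa^{(n)}<\kappa_c(\varrho^{(n)})$ and $\kappa\ge\kappa_c(\varrho)$. Then $\kappa\varrho\G>1$ by Step 1. Fix $p\in(p(\varrho),q)$. Since $\gamma_q(\kappa^{(n)},\varrho^{(n)})=0$, Proposition \ref{finite} with $p'=q$ gives a constant $K_0$ such that $m_p\le K_0$ at $(\kappa^{(n)},\varrho^{(n)})$ for all large $n$. By Lemma \ref{cont} the same bound holds at $(\kappa,\varrho)$. So coexistence holds there.

Take first $\varrho^{(n)}=\varrho$ and $\kappa=\kappa_c(\varrho)$. We find that at $\kappa_c$ coexistence holds and $m_p$ is bounded for all $p<q$. By Proposition \ref{gap}, $\gamma_q=0$ at $\kappa_c$. This completes the proof of the equivalences in Theorem \ref{T1}.

Suppose next that $\varrho^{(n)}\to\varrho$ and $\limsup\kappa_c(\varrho^{(n)})>\kappa>\kappa_c(\varrho)$. Along a subsequence we may take $\kappa^{(n)}=\kappa$. We obtain coexistence at $(\kappa,\varrho)$, a contradiction. Hence $\kappa_c$ is upper semicontinuous.

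\emph{Step 3, perturbation:} Suppose that $m_q$ is bounded at $(\kappa,\varrho)$. By Lemma \ref{coex} ii) and Proposition \ref{open}, we then have $\kappa_c(\varrho')>\kappa$ for all $\varrho'\in[\varrho,1]$ close to $\varrho$. This applies to every $\kappa<\kappa_c(\varrho)$. Together with monotonicity it shows that $\kappa_c$ is lower semicontinuous, which completes the proof of Theorem \ref{T2} ii).

The choice $\varrho'=\varrho$ shows that $m_q$ is unbounded at $\kappa_c$. Proposition \ref{finite} with $p=q$ then gives $\gamma_{p'}>0$ at $\kappa_c$ for all $p'\in(q,2]$. This completes the proof of Theorem \ref{T1} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1, convergence in law:} For finitely supported $\tilde z_0$, the proof of Lemma \ref{inter} with the function $e^{-\zeta}$ gives Mytnik's duality $\E[e^{-[z_t,\tilde z_0]}]=\E[e^{-\tilde W_t}]$. On any finite set of sites, the exponentials with $\tilde z_0\ne0$ span a dense subspace of the continuous functions vanishing at infinity, by the Stone--Weierstrass theorem. Since first moments are constant and $\tilde W_t$ converges, $z_t$ converges in law to some $z_\infty$.

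For $t\in(0,\infty]$, $w_t(0)$ has the law of $W_t$ under $\P^\delta$. The martingale $W$ is not constant, and it is bounded in $L^r$ for $1<r<p(\varrho)$. So $w_t(0)$ is not deterministic, and by symmetry neither is $u_t(0)$. Hence the variance of $f(u_t(0))$ is positive and has a positive limit.

\emph{Step 2, decorrelation:} We claim that the covariance of $f(u_t(0))$ and $f(u_{t+s}(0))$ tends to zero along any sequence of pairs $(t,s)$ for which
\begin{equation}\label{lln}
P_sw_t(0)\to1\quad\text{in probability}.
\end{equation}
By Step 1 and tightness, we may replace $f(u_{t+s}(0))$ by $e^{-[z_{t+s},\tilde z_0]}$ with $\tilde z_0$ supported at the origin. Let $N_r$ be the conditional expectation of this variable given $\mathcal F_r$. By duality, $N_r=\Phi_r(z_r)$ with $\Phi_r(z)=\E[e^{-[z,\tilde z_{t+s-r}]}]$. The derivatives of $\Phi_r$ in $w(x)$ and $\omega y(x)$ are bounded by $\tilde W_0\,p_{t+s-r}(x)$. Hence the quadratic variations of $\Re N$ and $\operatorname{Im}N$ are at most $2\tilde W_0^2$ times that of the martingale $M_r=P_{t+s-r}w_r(0)$.

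Since $M\ge0$ has mean one, \eqref{lln} gives $M_t\to1$ in $L^1$. So $\sup_{r\le t}|M_r-1|$, and with it $\la M\ra_t$, tends to zero in probability. Therefore the bounded variable $N_t-N_0$ tends to zero in probability, which proves the claim.

For fixed $t$, \eqref{mom} gives $\operatorname{Var}(P_sw_t(0))\le C_t\,p_{2s}(0)$. This proves the second limit in ii).

\emph{Step 3, $\kappa\le\kappa_c$:} By Theorem \ref{T1}, coexistence holds and $m_p$ is bounded for some $p>1$. For summable $z$ put $D(z)=\sup_T\E^z[W_T^p]-W_0^p$, and let
\[
D_s=D\big((p_s,p_s)\big)=\sup_t\E[(P_sw_t(0))^p]-1,
\]
where the last expectation refers to homogeneous initial conditions. The function $D$ has three properties.
\begin{itemize}
\item By \eqref{R1}, $D(P_sz)\le D(z)$.
\item By \eqref{sd} and the inequalities of H\"older and Minkowski, $D$ is Lipschitz on bounded subsets of $\ell^1$.
\item For $U,V>0$ and $W=(U+V)/2$ we have $D((Up_s,Vp_s))\ge cUVW^{p-2}D_s$. To see this, use \eqref{sd} and apply Lemma \ref{inter} to the homogeneous solution and the heat flow started in $(Up_s,Vp_s)$. By \eqref{elem}, the integrand is at least $cUVW^{p-2}$ times the integrand for $U=V=1$.
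\end{itemize}
Since $P_sz-(Up_s,Vp_s)\to0$ in $\ell^1$, it follows that $D(z)\ge cUVW^{p-2}\limsup_sD_s$. Insert $z=z_t$ under $\P^\delta$ and take expectations:
\[
c\,\E^\delta[U_tV_tW_t^{p-2}]\,\limsup_{s\to\infty}D_s\le\sup_Tm_p(T)-m_p(t).
\]
As $t\to\infty$ the right-hand side tends to zero. The expectation on the left stays bounded away from zero, by coexistence and Fatou's lemma. Hence $D_s\to0$. By strict convexity, \eqref{lln} holds as $s\to\infty$, uniformly in $t$. This proves i).

\emph{Step 4, $\kappa>\kappa_c$:} Now $\tilde Z_\infty$ is the point at which a planar Brownian motion started in $\tilde Z_0$ leaves the sector. Thus $\E[e^{-[z_\infty,\tilde z_0]}]$ depends only on the total masses of $\tilde z_0$, and does not change if all of $\tilde z_0$ is moved to the origin. So $z_\infty$ is constant in space.

Fix $s$ and let $X=P_su_t(0)$ and $X'=u_{t+s}(0)$. As $t\to\infty$, we have $X-u_t(0)\to0$ in probability, and $X$ and $X'$ have the same limit law. Since $\E[X'\,|\,\mathcal F_t]=X$,
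\[
\E\big[e^{-X'}-e^{-X}+e^{-X}(X'-X)\big]\to0 .
\]
Strict convexity and tightness give $X'-X\to0$ in probability. Hence $u_{t+s}(0)-u_t(0)\to0$ in probability, and $C_f(t,s)\to1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD11} F. Aurzada and L. D\"oring. Intermittency and aging for the symbiotic branching model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011); arXiv:0905.1003.
\bibitem{BW95} R. Ba\~nuelos and G. Wang. Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms. \emph{Duke Math. J.} 80 (1995).
\bibitem{B04} M. Birkner. A condition for weak disorder for directed polymers in random environment. \emph{Electron. Commun. Probab.} 9 (2004).
\bibitem{BS10} M. Birkner and R. Sun. Annealed vs quenched critical points for a random walk pinning model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010); arXiv:0807.2752.
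\bibitem{BS11} M. Birkner and R. Sun. Disorder relevance for the random walk pinning model in dimension 3. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011); arXiv:0912.1663.
\bibitem{BDE11} J. Blath, L. D\"oring and A. Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39 (2011).
\bibitem{CH06} P. Carmona and Y. Hu. Strong disorder implies strong localization for directed polymers in a random environment. \emph{ALEA} 2 (2006).
\bibitem{DP98} D. A. Dawson and E. A. Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26 (1998).
\bibitem{DD07} A. Dembo and J.-D. Deuschel. Aging for interacting diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).
\bibitem{DM13} L. D\"oring and L. Mytnik. Longtime behavior for mutually catalytic branching with negative correlations. In \emph{Advances in Superprocesses and Nonlinear PDEs}, Springer (2013); arXiv:1109.6105.
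\bibitem{EF04} A. M. Etheridge and K. Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} 114 (2004).
\bibitem{GM22} P. K. Gl\"ode and L. Mytnik. Longtime behavior of completely positively correlated symbiotic branching model. arXiv:2209.09323.
\bibitem{GdH07} A. Greven and F. den Hollander. Phase transitions for the long-time behavior of interacting diffusions. \emph{Ann. Probab.} 35 (2007).
\bibitem{JX26} L. Ji and J. Xiong. Coexistence for positively correlated symbiotic branching in transient dimensions. arXiv:2612.25852.
\bibitem{J22} S. Junk. New characterization of the weak disorder phase of directed polymers in bounded random environments. \emph{Comm. Math. Phys.} 389 (2022).
\bibitem{J22b} S. Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.
\bibitem{J23} S. Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.
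\bibitem{JL24} S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{JL24b} S. Junk and H. Lacoin. The tail distribution of the partition function for directed polymer in the weak disorder phase. arXiv:2405.04335.
\bibitem{M98} L. Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} 112 (1998).
\bibitem{P72} S. K. Pichorides. On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov. \emph{Studia Math.} 44 (1972).
\end{thebibliography}

\end{document}
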